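\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hol}{\mathrm{Hol}(\D)}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Non-linearity, span and inclusions of $A^p_\alpha$]{$A^p_\alpha$ classes in the Dirichlet range: non-linearity, linear span and contractive inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<\alpha<1$ and $p>0$, the class $A^p_\alpha$ of Brevig, Kulikov, Seip and Zlotnikov consists of the holomorphic functions on the unit disc with
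\[
\int_\D |f(z)|^{p-2}|f'(z)|^2(1-|z|^2)^\alpha\,dA(z)<\infty .
\]
Dayan, Llinares and Monsalve-L\'opez proved that it is not a vector space if $p\neq2$ and $\alpha+p>\frac12$. We remove the last condition and show that, for $p\ne2$, no non-zero translation preserves $A^p_\alpha$. We then determine how far the class is from being linear. If $p<2$, its span is $A^p_\alpha+A^p_\alpha$, a complete space which for $p=1$ is the weak product of $A^2_\alpha$. If $p>2$, each additional summand produces new functions. Finally, we find all the inclusions $A^p_\alpha\subset A^q_\beta$ and prove that they are contractive.
\end{abstract}

\maketitle

\section{Introduction}

Let $dA$ be normalized area measure on the unit disc $\D$, put $dA_\alpha(z):=(1-|z|^2)^\alpha\,dA(z)$, and let $M_p^p(r,f)$ be the mean of $|f|^p$ on the circle of radius $r$. Given $\alpha,p>0$, Brevig, Kulikov, Seip and Zlotnikov \cite{BKSZ} define $A^p_\alpha$ as the class of those $f\in\Hol$ for which
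\begin{equation}\label{eqn:norm}
\|f\|_{\alpha,p}^p:=|f(0)|^p+\int_0^1\Big(\frac{d}{dr}M_p^p(r,f)\Big)(1-r^2)^{\alpha-1}\,dr
\end{equation}
is finite. This is a weighted Bergman space for $\alpha>1$ and the Hardy space $H^p$ for $\alpha=1$. In the Dirichlet range $0<\alpha<1$ it is a subset of $H^p$, and $A^2_\alpha$ is a Hilbert space of Dirichlet type. By \cite[Lemma 2.1]{BKSZ},
\begin{equation}\label{eqn:E}
\|f\|_{\alpha,p}^p\simeq|f(0)|^p+E_p(f),\qquad E_p(f):=\int_\D|f|^{p-2}|f'|^2\,dA_\alpha .
\end{equation}

Several features of the classical range persist for all $\alpha>0$. The involutions
\[
T_wf(z):=\frac{(1-|w|^2)^{\alpha/p}}{(1-\overline wz)^{2\alpha/p}}\,f\Big(\frac{w-z}{1-\overline wz}\Big),\qquad w\in\D,
\]
preserve $\|\cdot\|_{\alpha,p}$, and consequently
\begin{equation}\label{eqn:point}
|f(z)|^p(1-|z|^2)^\alpha\le\|f\|_{\alpha,p}^p,\qquad z\in\D,
\end{equation}
see \cite[Theorem 1.1 and Corollary 1.2]{BKSZ}. Moreover, \cite[Theorem 1.3]{BKSZ}, which extends work of Kulikov \cite{Kul} and Llinares \cite{Lli}, states that
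\begin{equation}\label{eqn:HL}
\|f\|_{\beta,q}\le\|f\|_{\alpha,p}\qquad\text{if } p<q \text{ and } \frac\alpha p=\frac\beta q .
\end{equation}
Two other basic properties were left open in \cite{BKSZ}.

\begin{question}[Problem 1, \cite{BKSZ}]\label{q:linear}
For $0<\alpha<1$ and $p\ne2$, is the class $A^p_\alpha$ closed under addition?
\end{question}

\begin{question}[Problem 2, \cite{BKSZ}]\label{q:mono}
For $0<\alpha<1$ and a fixed $f$, does $\|f\|_{\alpha,p}$ increase with $p$?
\end{question}

Dayan, Llinares and Monsalve-L\'opez \cite[Theorem 1.3]{DLM} answered Question \ref{q:linear} in the negative when $\alpha+p>\frac12$. They also observed that, if $p>2$ and $\alpha<\frac12$, adding a constant can take a function out of the class \cite[Remark 3.5]{DLM}. To our knowledge, the region $\alpha+p\le\frac12$ has remained open. Our first result covers all the parameters and allows one of the two summands to be prescribed.

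\begin{theorem}\label{theo:nonlinear}
Let $0<\alpha<1$, $p>0$ and $p\ne2$. For every non-zero $g\in A^p_\alpha$ there is a function $v$ in the disc algebra such that $f=vg$ belongs to $A^p_\alpha$ and $f+g$ does not. In particular, $A^p_\alpha$ is a vector space if and only if $p=2$.
\end{theorem}

It is then natural to ask how many summands are needed to generate a vector space. Write
\[
\Sigma_n:=\{f_1+\dots+f_n \mid f_1,\dots,f_n\in A^p_\alpha\},
\]
so that the linear span of $A^p_\alpha$ is $\bigcup_n\Sigma_n$. The answer depends only on the sign of $p-2$.

\begin{theorem}\label{theo:sums}
Let $0<\alpha<1$.
\begin{enumerate}
\item If $0<p<2$, then $\Sigma_1\subsetneq\Sigma_2=\Sigma_3=\cdots$.
\item If $p>2$, then $\Sigma_n\subsetneq\Sigma_{n+1}$ for every $n\ge1$.
\end{enumerate}
\end{theorem}

For $p>2$ it follows that the span has no reasonable complete topology (Corollary \ref{coro:baire}). For $p<2$, on the other hand, the span is obtained by decoupling the two occurrences of $f$ in $E_p(f)$.

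\begin{theorem}\label{theo:span}
Let $0<\alpha<1$, $0<p<2$ and $f\in\Hol$. The following are equivalent:
\begin{enumerate}
\item $f$ lies in the linear span of $A^p_\alpha$;
\item $f$ is the sum of two zero-free functions in $A^p_\alpha$;
\item $\int_\D|h|^{p-2}|f'|^2\,dA_\alpha<\infty$ for some zero-free $h\in A^p_\alpha$.
\end{enumerate}
On the span, $\inf\{\|f_1\|_{\alpha,p}+\|f_2\|_{\alpha,p}\mid f=f_1+f_2\}$ is equivalent to a complete norm if $p\ge1$, and to a complete $p$-norm if $p<1$.
\end{theorem}

The weak product $A^2_\alpha\odot A^2_\alpha$ is the Banach space of all sums $\sum_jF_jH_j$ with $\sum_j\|F_j\|_{\alpha,2}\|H_j\|_{\alpha,2}<\infty$, normed by the infimum of this quantity. It was shown in \cite[Corollary 1.6]{DLM} that it contains $A^1_\alpha$. We identify it, together with the complex interpolation spaces between it and $A^2_\alpha$.

\begin{corollary}\label{coro:wp}
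Let $0<\alpha<1$. With equivalent norms, $A^1_\alpha+A^1_\alpha=A^2_\alpha\odot A^2_\alpha$ and
\[
A^p_\alpha+A^p_\alpha=\big[A^2_\alpha\odot A^2_\alpha,\,A^2_\alpha\big]_{2-2/p},\qquad 1<p<2 .
\]
\end{corollary}

By reiteration, the spaces on the right are the members with $1<p<2$ of the $\mathcal H^p$ scale which Aleman, Hartz, McCarthy and Richter \cite{AHMR} associate with $A^2_\alpha$. Thus Theorem \ref{theo:span} gives a function theoretic description of that part of the scale.

Question \ref{q:mono} was also answered in the negative in \cite{DLM}, where it is proved in addition that $A^p_\alpha\not\subset A^q_\alpha$ for $q<p$ and $\alpha<\frac12$ \cite[Corollary 3.3]{DLM}. We determine exactly which inclusions and which norm inequalities hold.

\begin{theorem}\label{theo:incl}
Let $0<\alpha<1$ and $\beta,p,q>0$. The following are equivalent:
\begin{enumerate}
\item $A^p_\alpha\subset A^q_\beta$;
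\item $\|f\|_{\beta,q}\le\|f\|_{\alpha,p}$ for all $f\in\Hol$;
\item $\dfrac\alpha p\le\dfrac\beta q$ and $\dfrac{1-\beta}{q}\le\dfrac{1-\alpha}{p}$.
\end{enumerate}
\end{theorem}

In particular, for $0<\alpha<1$ and $p\neq q$, neither of $A^p_\alpha$ and $A^q_\alpha$ contains the other. For $q>p$, the implication from (3) to (2) is \eqref{eqn:HL}. For $q<p$ it is a new contractive inequality, which says that $p\mapsto\|f\|_{1-\kappa p,p}$ is non-decreasing on $(0,1/\kappa)$ for each $\kappa>0$. So the monotonicity in Question \ref{q:mono} does hold if $\frac{1-\alpha}{p}$ is fixed instead of $\alpha$.

The paper has four further sections. In Section \ref{sec:blaschke} we study a family of Blaschke products and prove Theorem \ref{theo:nonlinear}. Section \ref{sec:large} treats sums when $p>2$. Section \ref{sec:small} treats the case $p<2$ and contains the proofs of Theorem \ref{theo:span} and Corollary \ref{coro:wp}. Theorem \ref{theo:incl} is proved in Section \ref{sec:incl}. From now on, $0<\alpha<1$.

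\section{Membership of a family of Blaschke products with decaying factors}\label{sec:blaschke}

The counterexamples in \cite{DLM}, which follow Brown and Shields \cite{BS}, involve the product of $(1-z)^b$ and the atomic singular inner function. We keep the first factor and replace the second with a Blaschke product whose zeros approach $1$ with an adjustable order of tangency.

Inserting $(1-r^2)^{\alpha-1}=1+(1-\alpha)\int_0^r(1-s^2)^{\alpha-2}2s\,ds$ in \eqref{eqn:norm}, we get
\[
\|f\|_{\alpha,p}^p=\|f\|_{H^p}^p+(1-\alpha)\int_0^1\big(\|f\|_{H^p}^p-M_p^p(s,f)\big)(1-s^2)^{\alpha-2}\,2s\,ds
\]
for $f\in H^p$. Hence, for every inner function $\Theta$,
\begin{equation}\label{eqn:inner}
\|\Theta f\|_{\alpha,p}^p=\|f\|_{\alpha,p}^p+(1-\alpha)\int_\D(1-|\Theta|^p)|f|^p\,dA_{\alpha-2}.
\end{equation}
This is an exact form of \cite[Corollary 2.1]{DLM}; see also \cite[Theorem 1.8]{BKSZ}. Note that $1-|\Theta|^p\simeq1-|\Theta|$.

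For $0<\eta<1$, let $B_\eta$ be the Blaschke product with simple zeros
\[
a_{k,j}:=(1-2^{-k})e^{ij2^{-k}},\qquad k\ge1,\quad 0\le j\le2^{k(1-\eta)} .
\]
The zeros of generation $k$ contribute $O(2^{-k\eta})$ to the Blaschke sum and satisfy $|1-a_{k,j}|\le2^{1-k\eta}$. So $(1-z)^bB_\eta$ is in the disc algebra for all $b>0$.

Let $g\in H^p$ be non-zero, and let $g^*\in L^p(\T)$ be its radial maximal function. We call $\zeta\in\T$ \emph{regular} for $g$ if
\begin{itemize}
\item $\int_{-t}^tg^*(\zeta e^{i\theta})^p\,d\theta=O(t)$ as $t\to0^+$, and
\item for some $c>0$ and $r_0<1$, $\zeta$ is a density point of the set of $\xi\in\T$ such that $|g(r\xi)|\ge c$ for all $r\in[r_0,1)$.
\end{itemize}
Since $g$ has non-zero radial limits almost everywhere, Lebesgue's differentiation theorem shows that almost every point is regular.

\begin{proposition}\label{prop:B}
Let $0<\eta<1$ and $L>0$, and suppose that $1$ is regular for $g\in H^p$. Then
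\[
\int_\D(1-|B_\eta(z)|)\,|1-z|^L|g(z)|^p\,dA_{\alpha-2}(z)<\infty\iff\eta(L+1)>1-\alpha .
\]
\end{proposition}

\begin{proof}
We will use the standard inequalities
\begin{equation}\label{eqn:Bsum}
\max_{k,j}\frac{1-|a_{k,j}|^2}{|1-\overline{a_{k,j}}z|^2}\le\frac{1-|B_\eta(z)|^2}{1-|z|^2}\le\sum_{k,j}\frac{1-|a_{k,j}|^2}{|1-\overline{a_{k,j}}z|^2}.
\end{equation}
Since $|1-\overline{a_{k,j}}z|\gtrsim2^{-k}+|\arg(\overline{a_{k,j}}z)|$, generation $k$ contributes $O(2^k)$ to the sum. If $2^{-k\eta}\le|1-z|/4$, then $|1-\overline{a_{k,j}}z|\ge|a_{k,j}-z|\ge|1-z|/2$, and the contribution is $O(2^{-k\eta}|1-z|^{-2})$. Using the second bound when it is available and the first one otherwise, we see that the sum is $O(|1-z|^{-1/\eta})$. As $1-|B_\eta|\le1$, it follows that
\[
1-|B_\eta(z)|\lesssim(1-|z|)^\lambda|1-z|^{-\lambda/\eta},\qquad0<\lambda\le1 .
\]
If $\eta(L+1)>1-\alpha$, choose $\lambda\in(1-\alpha,1]$ with $L-\lambda/\eta>-1$. Because $|1-re^{i\theta}|\gtrsim|\theta|$ for $|\theta|\le\pi$, our integral is at most a constant times
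\[
\int_0^1(1-r)^{\lambda+\alpha-2}\,dr\int_{-\pi}^\pi\big(1+|\theta|^{L-\lambda/\eta}\big)g^*(e^{i\theta})^p\,d\theta .
\]
This is finite by the first regularity condition and a dyadic decomposition in $\theta$.

For the converse, consider the disjoint sets
\[
R_k:=\{re^{i\theta}\mid2^{-k-1}<1-r\le2^{-k},\ 2^{-k\eta-1}\le\theta\le2^{-k\eta}\}.
\]
If $z=re^{i\theta}\in R_k$ and $j=\lfloor2^k\theta\rfloor$, then $|z-a_{k,j}|\le2^{1-k}$, so $|1-\overline{a_{k,j}}z|\le2^{2-k}$. By \eqref{eqn:Bsum}, $1-|B_\eta|^2\ge\frac1{32}$ on $R_k$. Also, $|1-z|\gtrsim2^{-k\eta}$ there. For large $k$, the second regularity condition gives $|g|\ge c$ on a subset of $R_k$ of area $\gtrsim2^{-k-k\eta}$. Thus the integral over $R_k$ is $\gtrsim2^{k(1-\alpha-\eta(L+1))}$, and the sum over $k$ diverges if $\eta(L+1)\le1-\alpha$.
\end{proof}

\begin{lemma}\label{lemma:J}
Let $g\in A^p_\alpha$ be outer and $t>0$. For $v\in H^\infty$, put
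\[
J_t(v):=\int_\D|v|^{t-2}|v'|^2|g|^p\,dA_\alpha .
\]
\begin{enumerate}
\item $g^{p/t}v\in A^t_\alpha$ if and only if $J_t(v)<\infty$.
\item If $1$ is regular for $g$ and $b>0$, then $J_t\big((1-z)^bB_\eta\big)<\infty$ if and only if $\eta(bt+1)>1-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_t=g^{p/t}$, so that $E_t(g_t)=(p/t)^2E_p(g)<\infty$. In the identity
\[
|g_tv|^{\frac t2-1}(g_tv)'=\big(|v|^{\frac t2-1}v\big)\big(|g_t|^{\frac t2-1}g_t'\big)+\big(|g_t|^{\frac t2-1}g_t\big)\big(|v|^{\frac t2-1}v'\big),
\]
the first term on the right is in $L^2(dA_\alpha)$, and the second has squared norm $J_t(v)$. This proves (1). By \eqref{eqn:point}, $J_t((1-z)^b)\lesssim\int_\D|1-z|^{bt-2}\,dA<\infty$, so $g_t(1-z)^b\in A^t_\alpha$. Now (2) follows from (1), from \eqref{eqn:inner} with exponent $t$ and $\Theta=B_\eta$, and from Proposition \ref{prop:B} with $L=bt$.
\end{proof}

\begin{remark}\label{rem:B}
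Taking $g=1$, we obtain for all $b,p>0$ that
\[
(1-z)^bB_\eta\in A^p_\alpha\iff\eta(bp+1)>1-\alpha .
\]
For $\eta=\frac12$ this is the threshold found in \cite[Remark 3.2]{DLM} for the atomic singular inner function. Smaller values of $\eta$ are what allow us to use bounded functions for every $\alpha$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:nonlinear}]
Let $g=\Theta g_0$ be the inner-outer factorization. By \eqref{eqn:inner}, $g_0\in A^p_\alpha$ and $\int_\D(1-|\Theta|^p)|g_0|^p\,dA_{\alpha-2}<\infty$. Using \eqref{eqn:inner} again, we see that for $v\in H^\infty$ the function $vg$ is in $A^p_\alpha$ if and only if $vg_0$ is. If $J_t$ is defined by means of $g_0$, Lemma \ref{lemma:J} then gives
\[
vg\in A^p_\alpha\iff J_p(v)<\infty .
\]
After a rotation, we may assume that $1$ is regular for $g_0$. Set
\[
\eta=\frac{1-\alpha}2,\qquad b=\frac1{\min\{p,2\}},\qquad u=2^{-b-1}(1-z)^bB_\eta .
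\]
By Lemma \ref{lemma:J}, $J_t(u)$ is finite exactly when $t>\min\{p,2\}$. Since $|u|\le\frac12$, we also have $J_p(u\pm1)\simeq J_2(u)$.
\begin{itemize}
\item If $p>2$, take $v=u$. Then $J_p(v)<\infty$ and $J_p(v+1)\simeq J_2(u)=\infty$.
\item If $p<2$, take $v=u-1$. Then $J_p(v)\simeq J_2(u)<\infty$ and $J_p(v+1)=J_p(u)=\infty$.
\end{itemize}
In both cases $vg\in A^p_\alpha$ and $vg+g\notin A^p_\alpha$.
\end{proof}

\section{Sums of $A^p_\alpha$ functions for $p>2$}\label{sec:large}

In this section $p>2$. The idea is that a function in $A^p_\alpha$ can have the largest admissible oscillation at a given scale only where its modulus is comparable to that oscillation. Near a suitable point, $n$ functions can therefore account for at most $n$ well separated scales.

For complex numbers $x$ and $y$, put
\[
d(x,y):=|x-y|^2\max\{|x|,|y|\}^{p-2}.
\]
We first prove a trace estimate. It uses the signed power familiar from Sobolev--Bregman forms (see \cite{BGPR}).

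\begin{lemma}\label{lemma:trace}
If $f\in A^p_\alpha$ and $0<t\le\frac14$, then
\[
\int_\T d\big(f(e^{it}\zeta),f(\zeta)\big)\,|d\zeta|\lesssim t^{1-\alpha}E_p(f).
\]
\end{lemma}

\begin{proof}
Let $\nu=\frac p2-1$ and $V(x)=|x|^\nu x$. The identity
\[
2\operatorname{Re}\big[(V(x)-V(y))\overline{(x-y)}\big]=(|x|^\nu+|y|^\nu)|x-y|^2+(|x|^\nu-|y|^\nu)(|x|^2-|y|^2)
\]
shows that $d(x,y)\le4|V(x)-V(y)|^2$. The function $W=V\circ f$ is $C^1$ and satisfies $\int_\D|\nabla W|^2dA_\alpha\lesssim E_p(f)$. So there is $r\in[1-2t,1-t]$ with $\int_\T|\nabla W(r\zeta)|^2|d\zeta|\lesssim t^{-1-\alpha}E_p(f)$, and hence
\[
\int_\T|W(re^{it}\zeta)-W(r\zeta)|^2\,|d\zeta|\lesssim t^{1-\alpha}E_p(f).
\]
By the Cauchy--Schwarz inequality, for almost every $\zeta$,
\[
|W(\zeta)-W(r\zeta)|^2\lesssim t^{1-\alpha}\int_r^1|\nabla W(s\zeta)|^2(1-s)^\alpha\,ds .
\]
We integrate over $\T$ and apply the triangle inequality.
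\end{proof}

For $n\ge1$ and $M>0$, let
\[
K_{n,M}:=\{f_1+\dots+f_n\mid\|f_i\|_{\alpha,p}\le M\text{ for all }i\}.
\]
These sets are invariant under every $T_w$, and they are compact in $\Hol$. Indeed, $K_{1,M}$ is a normal family by \eqref{eqn:point}. It is closed by Fatou's lemma in \eqref{eqn:norm}, since $\frac d{dr}M_p^p(r,f)=\frac{p^2}{2r}\int_{r\D}|f|^{p-2}|f'|^2dA$ depends continuously on $f$. Finally, sums of compact sets are compact.

\begin{proposition}\label{prop:scales}
For all $n\ge1$ and $M,\varepsilon>0$ there are monomials $u_1,\dots,u_{n+1}$ such that $\|u_k\|_{\alpha,p}\le\varepsilon$ for all $k$ and $u_1+\dots+u_{n+1}\notin K_{n,M}$.
\end{proposition}

\begin{proof}
Let $\sigma=\frac{1-\alpha}p<1$, let $Q$ be a large even integer, and put
\[
N_k=Q^k,\qquad c_k=N_k^{-\sigma},\qquad u_k(z)=c_kz^{N_k},\qquad\xi_k=e^{i\pi/N_k}
\]
for $1\le k\le n+1$. Then $E_p(u_k)\simeq c_k^pN_k^{1-\alpha}=1$. By homogeneity, it suffices to show that, for any given $M$, the function $u=\sum_ku_k$ is not in $K_{n,M}$ when $Q$ is large.

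Rotation by $\xi_k$ fixes $u_j$ for $j>k$ and changes the sign of $u_k$. For $j<k$, it changes the boundary values of $u_j$ by at most $\pi c_jN_j/N_k=\pi c_kQ^{-(k-j)(1-\sigma)}$. So, for large $Q$,
\begin{equation}\label{eqn:osc}
|u(\xi_k\zeta)-u(\zeta)|\ge c_k,\qquad\zeta\in\T,\quad1\le k\le n+1 .
\end{equation}

Suppose that $u=f_1+\dots+f_n$ with $\|f_i\|_{\alpha,p}\le M$. The constants $C_0,C_1$ below depend only on $n,M,p$ and $\alpha$. By Lemma \ref{lemma:trace}, the function
\[
D(\zeta):=\sum_{i=1}^n\sum_{k=1}^{n+1}c_k^{-p}\,d\big(f_i(\xi_k\zeta),f_i(\zeta)\big)
\]
has integral bounded independently of $Q$. The same is true of the sum of its $2^{n+1}$ rotations by the numbers $\prod_{k\in S}\xi_k$, $S\subset\{1,\dots,n+1\}$. Hence there is $\zeta_0\in\T$ such that, at all the points $\zeta=\zeta_0\prod_{k\in S}\xi_k$, the radial limits in the definition of $D(\zeta)$ exist and $D(\zeta)\le C_0$.

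We now define $\zeta_1,\dots,\zeta_{n+1}$ recursively. Given $\zeta_{k-1}$, use \eqref{eqn:osc} to find an index $i_k$ with
\[
|f_{i_k}(\xi_k\zeta_{k-1})-f_{i_k}(\zeta_{k-1})|\ge c_k/n .
\]
Let $\zeta_k$ be one of the points $\zeta_{k-1}$, $\xi_k\zeta_{k-1}$ at which $|f_{i_k}|$ is largest. We have $D(\zeta_{k-1})\le C_0$, and so $(c_k/n)^2|f_{i_k}(\zeta_k)|^{p-2}\le C_0c_k^p$. As $p>2$, this yields
\[
\frac{c_k}{2n}\le|f_{i_k}(\zeta_k)|\le C_1c_k .
\]
Since $|x-y|^p\le2^{p-2}d(x,y)$, we may enlarge $C_1$ so that, in addition,
\[
|f_i(\zeta_k)-f_i(\zeta_{k-1})|\le C_1c_k,\qquad1\le i\le n .
\]
Two of the $n+1$ indices coincide, say $i_k=i_l=i$ with $k<l$. Then
\[
\frac{c_k}{2n}\le|f_i(\zeta_k)|\le|f_i(\zeta_l)|+C_1\sum_{j=k+1}^lc_j\le(n+1)C_1Q^{-\sigma}c_k ,
\]
which is impossible for large $Q$.
\end{proof}

We combine these examples in a single function by a gliding hump argument based on conformal invariance.

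\begin{proof}[Proof of Theorem \ref{theo:sums}(2)]
Let $\kappa=\alpha/p$, and let $u$ and $v$ be holomorphic in a neighbourhood of $\overline\D$. For $0<w<1$,
\[
|T_wu(z)|\lesssim\frac{(1-w)^\kappa}{|1-wz|^{2\kappa}}\lesssim\frac1{|1-z|^{\kappa}},\qquad|(T_wu)'(z)|\lesssim\frac{(1-w)^\kappa}{|1-wz|^{2\kappa+1}}\lesssim\frac1{|1-z|^{\kappa+1}},
\]
with constants independent of $w$. Thus $T_wu\to0$ in $\Hol$ as $w\to1^-$. Since $2\kappa<\alpha$ and $\kappa(p-2)<1$, dominated convergence gives
\begin{equation}\label{eqn:cross}
\lim_{w\to1^-}\int_\D\Big(|v|^{p-2}|(T_wu)'|^2+|T_wu|^{p-2}|v'|^2\Big)\,dA_\alpha=0 .
\end{equation}

Fix $n$. For each $m\ge1$, Proposition \ref{prop:scales} provides monomials $u_{m,1},\dots,u_{m,n+1}$ with $\|u_{m,k}\|_{\alpha,p}\le4^{-m}$ whose sum $u_m$ is not in $K_{n,m}$. As $K_{n,m}$ is closed, there are $\rho_m<1$ and $\delta_m>0$ such that no element of $K_{n,m}$ is within $\delta_m$ of $u_m$ uniformly on $\rho_m\overline\D$.

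We choose $w_m\in(0,1)$ recursively, and write $v_{m,k}=T_{w_m}u_{m,k}$ and $v_m=T_{w_m}u_m$. By the previous paragraphs, taking $w_m$ close enough to $1$ ensures that, for all $l<m$ and all $k$,
\begin{gather}
\int_\D\Big(|v_{l,k}|^{p-2}|v_{m,k}'|^2+|v_{m,k}|^{p-2}|v_{l,k}'|^2\Big)\,dA_\alpha\le4^{-pm},\label{eqn:choice1}\\
\sup_{\rho_m\overline\D}|T_{w_m}v_l|\le2^{-l}\delta_m,\qquad\sup_{\rho_l\overline\D}|T_{w_l}v_m|\le2^{-m}\delta_l .\label{eqn:choice2}
\end{gather}
The series $g_k=\sum_mv_{m,k}$ converge in $\Hol$ by \eqref{eqn:point}. We have $(\sum_{m\ge1}x_m)^s\le\sum_m2^{ms}x_m^s$ for $x_m\ge0$ and $s>0$. Together with \eqref{eqn:choice1} and $E_p(v_{m,k})\lesssim4^{-pm}$, this gives
\[
E_p(g_k)\le\sum_{l,m}2^{l(p-2)+2m}\int_\D|v_{l,k}|^{p-2}|v_{m,k}'|^2\,dA_\alpha\lesssim\sum_{l,m}2^{-p\max\{l,m\}}<\infty .
\]
Hence $g:=g_1+\dots+g_{n+1}=\sum_mv_m$ is in $\Sigma_{n+1}$. On the other hand,
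\[
T_{w_m}g=u_m+\sum_{l\ne m}T_{w_m}v_l
\]
is within $\delta_m$ of $u_m$ on $\rho_m\overline\D$, by \eqref{eqn:choice2}. So $T_{w_m}g\notin K_{n,m}$, and therefore $g\notin K_{n,m}$. Since $m$ is arbitrary, $g\notin\Sigma_n$.
\end{proof}

\begin{corollary}\label{coro:baire}
If $p>2$, the span of $A^p_\alpha$ has no complete metrizable vector space topology for which the inclusion into $\Hol$ is continuous.
\end{corollary}

\begin{proof}
In such a topology the sets $K_{n,m}$ would be closed, and by Baire's theorem one of them would have an interior point. Then $\Sigma_{2n}\supset K_{n,m}-K_{n,m}$ would contain a neighbourhood of $0$. Being closed under scalar multiplication, it would be the whole span, contrary to Theorem \ref{theo:sums}(2).
\end{proof}

\section{The linear span for $p<2$ and weak products}\label{sec:small}

Here $0<p\le2$ and $s:=\frac2p-1\ge0$. Our tool is majorization by holomorphic potentials with positive real part, a standard device in Dirichlet-type spaces (compare \cite{CV}). Fix $\gamma$ with $\frac{1+\alpha}2<\gamma<1$. The letter $G$ will denote a non-negative, non-zero function in $L^2(dA_\alpha)$, and $\|G\|$ its norm in that space. Define
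\[
F_G(z):=\int_\D\frac{G(w)\,dA_{\gamma-1}(w)}{(1-\overline wz)^\gamma},\qquad U_G(z):=\int_\D\frac{G(w)\,dA_{\gamma-1}(w)}{|1-\overline wz|^\gamma}.
\]
Since $2\gamma-2-\alpha>-1$, the Cauchy--Schwarz inequality gives $U_G(0)\lesssim\|G\|$. Moreover, $2^{-\gamma}U_G(0)\le U_G(z)\le(1-|z|)^{-\gamma}U_G(0)$. In particular, $U_c\gtrsim c$ for constants $c>0$.

\begin{lemma}\label{lemma:pot}
With the above notation:
\begin{enumerate}
\item $|\arg F_G|<\frac\pi2$, $|F_G|\simeq U_G$ and $\|F_G\|_{\alpha,2}\lesssim\|G\|$.
\item If $f\in\Hol$ and $|f(0)|+|f'|\le GU_G^s$ almost everywhere, then $|f|\lesssim U_G^{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims in (1) hold because $|\arg(1-\overline wz)^{-\gamma}|\le\frac{\pi\gamma}2$. For the third, note that $|F_G'(z)|\le\int_\D G(w)|1-\overline wz|^{-\gamma-1}dA_{\gamma-1}(w)$. By \cite[Theorem 1.9]{HKZ}, this integral operator is bounded on $L^2(dA_\alpha)$ when $0<\alpha+1<2\gamma$.

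For (2), let $\xi,w,z\in\D$. Both $|1-\overline\xi w|$ and $|1-\overline wz|$ are at least $1-|w|$, so
\[
|1-\overline\xi z|\le|1-\overline\xi w|+|1-\overline wz|\le\frac{2\,|1-\overline\xi w|\,|1-\overline wz|}{1-|w|}.
\]
It follows that $U_G(w)\lesssim|1-\overline wz|^\gamma(1-|w|^2)^{-\gamma}U_G(z)$. With $N=\gamma(s+1)-1>-1$, we deduce that
\[
I(z):=\int_\D\frac{|f(0)|+|f'(w)|}{|1-\overline wz|^{N+1}}\,dA_N(w)\lesssim U_G(z)^s\int_\D\frac{G(w)\,dA_{\gamma-1}(w)}{|1-\overline wz|^{\gamma}}=U_G(z)^{s+1}.
\]
In particular $f'\in L^1(dA_N)$, and so $f'(z)=(N+1)\int_\D f'(w)(1-\overline wz)^{-N-2}dA_N(w)$. Integrating in $z$,
\[
f(z)=f(0)+\int_\D f'(w)\,\frac{(1-\overline wz)^{-N-1}-1}{\overline w}\,dA_N(w),
\]
whence $|f(z)|\lesssim I(z)$.
\end{proof}

The case $s=0$ shows that every non-zero $F\in A^2_\alpha$ satisfies
\begin{equation}\label{eqn:major}
|F|\lesssim U_{|F(0)|+|F'|}.
\end{equation}
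For a measurable function $\phi$ on $\D$ and for $f\in\Hol$, define
\[
\|\phi\|_{Y^p}:=\inf\big\{\|G\|^{2/p}\mid|\phi|\le GU_G^s\text{ a.e.}\big\},\qquad\|f\|_{X^p}:=\big\||f(0)|+|f'|\big\|_{Y^p}.
\]
Let $Y^p$ and $X^p$ be the sets where these homogeneous quantities are finite. Note that $X^2=A^2_\alpha$.

\begin{lemma}\label{lemma:complete}
The spaces $Y^p$ and $X^p$ are Banach spaces if $1\le p\le2$, and complete $p$-normed spaces if $p<1$. Point evaluations are bounded on $X^p$.
\end{lemma}

\begin{proof}
Given countably many $G_j$ and $\lambda_j\ge0$, let $G=(\sum_j\lambda_jG_j^2)^{1/2}$. Minkowski's integral inequality gives $\sum_j\lambda_jU_{G_j}^2\le U_G^2$. Suppose either that $s\le1$ and $\sum_j\lambda_j=1$, or that $s\ge1$ and all $\lambda_j=1$. In both cases,
\[
\sum_j\lambda_jG_jU_{G_j}^s\le G\Big(\sum_j\lambda_jU_{G_j}^{2s}\Big)^{1/2}\le G\Big(\sum_j\lambda_jU_{G_j}^2\Big)^{s/2}\le GU_G^s .
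\]
Since $\|G\|^2=\sum_j\lambda_j\|G_j\|^2$, we obtain
\[
\Big\|\sum_j|\phi_j|\Big\|_{Y^p}^{\mu}\le\sum_j\|\phi_j\|_{Y^p}^{\mu},\qquad\mu=\min\{1,p\}.
\]
The upper bound for $U_G$ shows that $\|\cdot\|_{Y^p}$ controls the $L^2$ norm on compact sets. Together with Lemma \ref{lemma:pot}(2), it also shows that $\|\cdot\|_{X^p}$ controls the supremum on compact sets. Completeness follows from the inequality for series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:span} and Theorem \ref{theo:sums}(1)]
We show that each of the three conditions is equivalent to $f\in X^p$.

Suppose that (3) holds. Put $F=h^{p/2}$ and $G_1=|h|^{p/2-1}|f'|$, so that $\|F\|_{\alpha,2}^2\simeq\|h\|_{\alpha,p}^p$ and $|f'|=G_1|F|^s$. By \eqref{eqn:major}, the function
\[
G=C\big(G_1+|F(0)|+|F'|+|f(0)|^{p/2}\big)
\]
satisfies $|f(0)|+|f'|\le GU_G^s$ for a suitable $C=C(p,\alpha)$. Therefore
\begin{equation}\label{eqn:Xbound}
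\|f\|_{X^p}^p\lesssim|f(0)|^p+\|h\|_{\alpha,p}^p+\int_\D|h|^{p-2}|f'|^2\,dA_\alpha .
\end{equation}

If $f\in A^p_\alpha$ is non-zero, let $h$ be its outer factor. Then $\|h\|_{\alpha,p}\le\|f\|_{\alpha,p}$ by \eqref{eqn:inner}, and $|h|^{p-2}\le|f|^{p-2}$ because $p<2$. So \eqref{eqn:Xbound} gives $\|f\|_{X^p}\lesssim\|f\|_{\alpha,p}$. As $X^p$ is a vector space, it contains the span of $A^p_\alpha$.

Conversely, suppose that $|f(0)|+|f'|\le GU_G^s$. By Lemma \ref{lemma:pot}, for a suitable $C=C(p,\alpha)$ the zero-free function $h=CF_G^{2/p}$ satisfies $|f|\le|h|/2$ and $\|h\|_{\alpha,p}^p\lesssim\|G\|^2$. Also,
\[
|h|^{p-2}|f'|^2\lesssim U_G^{-2s}G^2U_G^{2s}=G^2,
\]
which proves (3). The function $f+h$ has no zeros and $|f+h|\simeq|h|$, so
\[
\|f+h\|_{\alpha,p}^p\lesssim|h(0)|^p+\int_\D|h|^{p-2}\big(|f'|^2+|h'|^2\big)\,dA_\alpha\lesssim\|G\|^2 .
\]
Thus $f=(f+h)+(-h)$ is a decomposition as in (2), and clearly (2) implies (1).

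These estimates also show that the infimum in Theorem \ref{theo:span} is comparable to $\|f\|_{X^p}$, so Lemma \ref{lemma:complete} finishes the proof of that theorem. In particular, $\Sigma_2$ is the span of $A^p_\alpha$. It differs from $\Sigma_1$ by Theorem \ref{theo:nonlinear}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:wp}]
Let $F_1,F_2$ be unit vectors in $A^2_\alpha$ and $G=\sum_{i=1}^2(|F_i(0)|+|F_i'|)$. By \eqref{eqn:major}, $|F_1F_2(0)|+|(F_1F_2)'|\lesssim GU_G$, so $\|F_1F_2\|_{X^1}\lesssim1$. Since $X^1$ is a Banach space, it contains the weak product continuously. Conversely, if $|f(0)|+|f'|\le GU_G$, then Lemma \ref{lemma:pot} gives
\[
|(f/F_G)(0)|\lesssim\|G\|,\qquad|(f/F_G)'|\lesssim G+|F_G'| .
\]
So $f=F_G\cdot(f/F_G)$ is a product of two functions of norm $O(\|G\|)$ in $A^2_\alpha$. This proves the first identity. Note in particular that $X^2\subset X^1$ continuously.

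Now let $1<p<2$ and $\vartheta=2-\frac2p=1-s$. We must show that $X^p=[X^1,X^2]_\vartheta$. It is enough to prove equality of sets, since the closed graph theorem then gives equivalence of the norms.

If $f\in[X^1,X^2]_\vartheta$, then $f'\in[Y^1,Y^2]_\vartheta$. By Calder\'on's theorem on Banach lattices \cite[13.6]{Cal}, each element of this last space is bounded in modulus by $|\phi_1|^{1-\vartheta}|\phi_2|^\vartheta$ for some $\phi_i\in Y^i$. Hence
\[
|f'|\le(G_1U_{G_1})^{1-\vartheta}G_2^\vartheta\le GU_G^s,\qquad G=G_1+G_2,
\]
for some $G_1$ and $G_2$. As $Y^p$ contains the constants, $f\in X^p$.

Conversely, let $|f(0)|+|f'|\le GU_G^s$, and put $F=F_G$ and $H=G+|F(0)|+|F'|$. For $\xi=x+iy$ with $0\le x\le1$, define
\[
f_\xi:=e^{(\xi-\vartheta)^2}fF^{\vartheta-\xi}.
\]
Lemma \ref{lemma:pot} gives $|f|\lesssim|F|^{s+1}$, $|f'|\lesssim G|F|^s$ and $|F^{-iy}|\le e^{\pi|y|/2}$. It follows that
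\[
|f_\xi(0)|+|f_\xi'|\lesssim(1+|y|)\,e^{\pi|y|/2-y^2}\,HU_H^{1-x}.
\]
Since $U_H$ is bounded below, $\xi\mapsto f_\xi$ is bounded in $X^1$ on the strip and in $X^2$ on the line $x=1$. In both cases it tends to $0$ as $|y|\to\infty$.

If $\xi_j\to\xi$, then $|f_{\xi_j}(0)-f_\xi(0)|+|f_{\xi_j}'-f_\xi'|=\epsilon_jHU_H$, where the functions $\epsilon_j$ are uniformly bounded and tend to $0$ pointwise. For each $\delta>0$,
\[
\|\epsilon_jHU_H\|_{Y^1}\le\|\delta^{-1}\epsilon_jH+\delta H\|^2\longrightarrow\delta^2\|H\|^2 .
\]
So $\xi\mapsto f_\xi$ is continuous into $X^1$. On $x=1$ it is continuous into $X^2$ by dominated convergence. It is holomorphic inside the strip by Morera's theorem, because $\xi\mapsto f_\xi(z)$ is holomorphic for each $z$. Therefore $f=f_\vartheta\in[X^1,X^2]_\vartheta$.
\end{proof}

\begin{remark}
The proof shows that each element of $A^2_\alpha\odot A^2_\alpha$ is a single product. This is a special case of a theorem of Jury and Martin \cite{JM} and Hartz \cite{Har}. Their theorem, the identity $4F_1F_2=(F_1+F_2)^2-(F_1-F_2)^2$ and \cite[Corollary 1.6]{DLM} give another proof of the first assertion of Corollary \ref{coro:wp}. For related descriptions of weak products, obtained by duality from Hankel forms, see \cite{ARSW,CFO}.
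\end{remark}

\section{Contractive inclusions}\label{sec:incl}

The missing ingredient for Theorem \ref{theo:incl} is the following companion to \eqref{eqn:HL}, in which the exponent decreases.

\begin{proposition}\label{prop:contr}
Let $0<q<p$ and $\frac{1-\beta}q=\frac{1-\alpha}p$. Then $\|f\|_{\beta,q}\le\|f\|_{\alpha,p}$ for all $f\in A^p_\alpha$, with equality only for constant functions.
\end{proposition}

\begin{proof}
We may assume that $\|f\|_{\alpha,p}=1$. Let $\omega(r)=(1-r^2)^{(\alpha-1)/p}$. This function is increasing, $\omega(0)=1$, and $\omega^p$ and $\omega^q$ are the weights in \eqref{eqn:norm} for $\|f\|_{\alpha,p}^p$ and $\|f\|_{\beta,q}^q$.

Fix a partition $0=r_0<\dots<r_N=\rho<1$ and write $\omega_k=\omega(r_k)$. For a continuous function $\Psi$ on $[0,\infty)$, let $m_\Psi(c,r)$ be the mean of $\Psi(c|f|)$ on the circle of radius $r$, and set
\begin{align}
\Lambda(\Psi)&:=m_\Psi(\omega_0,r_0)+\sum_{k=1}^N\big[m_\Psi(\omega_k,r_k)-m_\Psi(\omega_k,r_{k-1})\big]\label{eqn:L1}\\
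&\phantom{:}=m_\Psi(\omega_N,r_N)+\sum_{k=1}^N\big[m_\Psi(\omega_{k-1},r_{k-1})-m_\Psi(\omega_k,r_{k-1})\big].\label{eqn:L2}
\end{align}
The functional $\Lambda$ is linear and $\Lambda(1)=1$. By \eqref{eqn:L1}, $\Lambda(t^p)$ is $|f(0)|^p$ plus a Riemann--Stieltjes sum for $\int_0^\rho\omega(r)^p\,dM_p^p(r,f)$, and likewise for $q$.

Consider
\[
\Phi(t):=\frac{t^p-1}p-\frac{t^q-1}q .
\]
It decreases on $[0,1]$, vanishes at $1$ and increases on $[1,\infty)$. Thus $\Phi=\Phi_++\Phi_-$, where $\Phi_+(t)=\Phi(\max\{t,1\})$ and $\Phi_-(t)=\Phi(\min\{t,1\})$ are non-negative.

The derivative of $x\mapsto\Phi_+(e^x)$ is $\max\{e^{px}-e^{qx},0\}$, which is non-negative and non-decreasing. So $\Phi_+(c|f|)$ is a non-decreasing convex function of $\log|f|$, and hence subharmonic. Every term of \eqref{eqn:L1} is therefore non-negative for $\Psi=\Phi_+$. Since $\Phi_-$ is non-increasing and $\omega_{k-1}\le\omega_k$, every term of \eqref{eqn:L2} is non-negative for $\Psi=\Phi_-$. We conclude that $\Lambda(\Phi)\ge0$, that is,
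\[
\frac{\Lambda(t^q)-1}q\le\frac{\Lambda(t^p)-1}p .
\]
Letting the mesh tend to $0$ and then $\rho\to1^-$, we get $\|f\|_{\beta,q}\le1$.

If $f$ is not constant, then $|f(0)|<1$, so there is $\rho_0>0$ such that $\omega(\rho_0)|f|<1$ on $\rho_0\overline\D$. Take $\rho>\rho_0$ and partitions containing $\rho_0$. As the mesh tends to $0$, the part of the sum in \eqref{eqn:L2} for $\Phi_-$ with $r_k\le\rho_0$ converges to
\[
\int_0^{\rho_0}\big(\omega(r)^{q-1}M_q^q(r,f)-\omega(r)^{p-1}M_p^p(r,f)\big)\,\omega'(r)\,dr .
\]
This number is positive and independent of $\rho$. Hence $\|f\|_{\beta,q}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:incl}]
Assume (3). By \eqref{eqn:norm}, $\|f\|_{\beta,q}$ is non-increasing in $\beta$, which settles the case $q=p$. If $q>p$, we replace $\beta$ by $\alpha q/p\le\beta$ and apply \eqref{eqn:HL}. If $q<p$, we replace $\beta$ by $1-(1-\alpha)q/p\le\beta$ and apply Proposition \ref{prop:contr}. This proves (2), and (2) obviously implies (1).

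It remains to show that (1) fails when (3) does. There are two cases.
\begin{itemize}
\item Suppose that $\beta/q<\alpha/p$. By \eqref{eqn:E}, for $c>0$ the function $(1-z)^{-c}$ is in $A^p_\alpha$ if and only if $\int_\D|1-z|^{-cp-2}dA_\alpha<\infty$, that is, if and only if $cp<\alpha$. The same criterion holds for $A^q_\beta$. Hence $(1-z)^{-\beta/q}\in A^p_\alpha\setminus A^q_\beta$.

\item Suppose that $(1-\beta)/q>(1-\alpha)/p$, so that $\beta<1$. Choose $0<\eta<1-\beta$ so small that $(1-\beta-\eta)/q>(1-\alpha-\eta)/p$, and let $b=\frac{1-\beta-\eta}{\eta q}$. Then $\eta(bq+1)=1-\beta$ and $\eta(bp+1)>1-\alpha$. By Remark \ref{rem:B}, $(1-z)^bB_\eta\in A^p_\alpha\setminus A^q_\beta$.\qedhere
\end{itemize}
\end{proof}

\end{document}
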